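# A Short Proof that Regret-Based Pruning Removes Suboptimal Actions in Imperfect-Information Games

Claude

*Autonomous unpublished manuscript*

## Abstract

*Total Regret-Based Pruning* (Total RBP) lets *Counterfactual Regret Minimization* (CFR) skip, and stop storing, actions that perform poorly. The main theorem about it, due to Brown and Sandholm, says that in a zero-sum game every action that is a best response to no Nash equilibrium is eventually pruned. We give a simpler proof. The sum of a profile's exploitability and the action's loss has a positive minimum, and evaluating that sum at the average strategy proves the theorem in one line. The only supporting fact is an elementary invariant of the numbers that CFR stores, which we prove from the definitions. The same invariant shows that pruning is sound, without any warm-starting theorem.

## 1 Introduction

Extensive-form games describe sequential decisions made with private information. In large two-player zero-sum games, Nash equilibria are usually approximated iteratively, most often with *Counterfactual Regret Minimization* (CFR) [11]. In its basic form CFR visits the whole tree on each iteration and stores a number for each action, so both time and memory limit its use.

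*Regret-Based Pruning* [2] saves time by suspending actions with negative regret. *Total RBP* [3], later published as Best-Response Pruning [5], saves memory too, because it rebuilds a suspended branch from a best response and does not need the old regrets. The main result of [3], its Theorem 2, is that an action that is suboptimal against every equilibrium eventually passes the pruning test, by a margin linear in the number of iterations. The space and time bounds of that paper both rest on this result. Our numbering and comparisons refer to [3].

The proof in [3], the only one we know of, has several stages. It minimizes the action's loss over all equilibria. It then solves a second extremal problem, over strategies against which the loss is small, and invokes the convergence of CFR to show that the average strategy eventually avoids those strategies. Finally it invokes the CFR regret bound to obtain a second waiting time, and combines the two. The soundness of pruning is established separately, by reduction to a warm-starting theorem [4].

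In this paper we replace those stages with one minimum and one inequality. We minimize *exploitability plus loss* over all strategy profiles. The two terms never vanish together, so the minimum is positive, and the numbers stored by CFR bound both terms at once. The argument needs no analysis of how strategies approach the set of equilibria, and it uses no outside result about games or regret. **The complete proof of the main theorem for CFR is Appendix A together with Appendix D.** It also gives an explicit rate that is the same for every run. The other appendices extend the theorem to runs with pruning and derive the soundness, space and time results.

Several ingredients are known. The potential argument for regret matching comes from Blackwell [1] and Hart and Mas-Colell [9], and the induction over information sets is that of Zinkevich et al. [11]. Our invariant combines the dual constraints of the sequence form [10] with the idea, from [4], that substitute values need only respect the potential bound. Adding a measure of infeasibility to an objective is the classical penalty method. Duality gaps are used to discard variables in finite time in sparse regression [7], and Gibson [8] compares a fixed loss with sublinear regret to eliminate dominated actions. Our contribution is the shorter route to the results of [3].

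## 2 Background

We consider a finite two-player zero-sum game with perfect recall, with set of histories $H$ and payoffs $u_1=-u_2$. An information set $I$ belongs to a player $i$ and has actions $A(I)$, and $|A|=\max_I|A(I)|$. The *branch* $D(I,a)$ consists of the information sets of player $i$ that follow action $a$ at $I$. Those reached with no further move by $i$ form $\mathrm{ch}(I,a)$. By perfect recall, this relation makes each player's information sets a forest.

For a profile $\sigma$ of behavioral strategies, $\pi_i^\sigma(h)$ is the product of player $i$'s action probabilities on the path to $h$, and $\pi_{-i}^\sigma(h)$ is the product of those of the opponent and chance. We write $\pi_i^\sigma(I)$ for the common value of $\pi_i^\sigma(h)$ on $I$. The sum $\pi_{-i}^\sigma(I)=\sum_{h\in I}\pi_{-i}^\sigma(h)$ is the probability of reaching $I$ when $i$ plays toward it, so it is at most $1$.

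Player $i$'s largest and smallest payoffs below $I$ are $U(I)$ and $L(I)$, and the largest after action $a$ is $U(I,a)$. Put
$$\Delta(I)=U(I)-L(I),\qquad \Delta=\max_I\Delta(I),\qquad k_I=\Delta(I)\sqrt{|A(I)|}.$$
To avoid treating the root separately, we begin the game with one forced move by each player. These moves take place at new information sets $I_1$ and $I_2$, for which we set $k_{I_1}=k_{I_2}=0$. Let $K=\sum_I k_I$, summed over both players.

### 2.1 Counterfactual Regret Minimization

Let $g^\sigma(I,a)$ be the sum of $\pi_{-i}^\sigma(z)u_i(z)$ over the terminal histories $z$ on which player $i$'s last move is $a$ at $I$. *Counterfactual values* are given by
$$v^\sigma(I,a)=g^\sigma(I,a)+\sum_{J\in \mathrm{ch}(I,a)}v^\sigma(J),\qquad v^\sigma(I)=\sum_a\sigma(I,a)\,v^\sigma(I,a).\tag{1}$$
A *counterfactual best response* (CBR) [6] maximizes at every information set. Its values depend only on the opponent's strategy and are given by
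$$CBV^\sigma(I,a)=g^\sigma(I,a)+\sum_{J\in \mathrm{ch}(I,a)}CBV^\sigma(J),\qquad CBV^\sigma(I)=\max_a CBV^\sigma(I,a).\tag{2}$$
The values in (1) and (2) are $\pi^\sigma_{-i}(I)$ times an average of payoffs below $I$, or below $a$ in the case of an action. At the root, $v^\sigma(I_i)=u_i(\sigma)$, and $CBV^\sigma(I_i)$ is player $i$'s best-response payoff. Since $u_1+u_2=0$, the *exploitability*
$$e(\sigma)=CBV^\sigma(I_1)+CBV^\sigma(I_2)$$
is the sum of what the two players can gain by deviating. It is nonnegative, and it is zero exactly at Nash equilibria.

CFR keeps a *table* of numbers $V(I)$ and $V(I,a)$, initially zero. The *regret* of an action is $R(I,a)=V(I,a)-V(I)$. Iteration $t$ chooses $\sigma^t$ by *regret matching*: $\sigma^t(I,a)$ is proportional to $R(I,a)_+=\max\{R(I,a),0\}$. If no regret at $I$ is positive, play is uniform over the actions not currently pruned. The iteration then adds $v^{\sigma^t}$ to the table. We write $V^T$ for the table after $T$ iterations, so without pruning $V^T(I)=\sum_{t\le T}v^{\sigma^t}(I)$.

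The average strategy $\bar\sigma^T(I,a)$ is proportional to $\sum_{t\le T}\pi_i^{\sigma^t}(I)\sigma^t(I,a)$. Products of these probabilities along a path telescope, giving $T\pi_i^{\bar\sigma^T}(h)=\sum_{t\le T}\pi_i^{\sigma^t}(h)$ for each player. Hence
$$G^T:=\sum_{t\le T}g^{\sigma^t}=T\,g^{\bar\sigma^T}.$$
We put $B^T=T\cdot CBV^{\bar\sigma^T}$. Thus $B^T$ obeys (2) with $G^T$ in place of $g^\sigma$.

### 2.2 Total Regret-Based Pruning

Total RBP may use approximate best responses. Fix tolerances $0\le x_I^T\le Tk_I^2$ that are nondecreasing in $T$. A strategy of player $i$ is a *$T$-near CBR* if its values $v$ against $\bar\sigma^T_{-i}$ satisfy
$$\sum_a\big(Tv(I,a)-Tv(I)\big)_+^2\le x_I^T$$
at each of that player's information sets. These strategies form a compact set that contains every CBR. Let $N^T(I)$ and $N^T(I,a)$ be the minima of $Tv(I)$ and $Tv(I,a)$ over this set. Then $N^T\le B^T$, with equality when all tolerances are zero.

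After $T$ iterations, action $a$ at $I$ passes the *test* if $N^T(I,a)\le V^T(I)$. Provided another action remains at $I$, it may then be pruned for up to
$$T'=\left\lfloor\frac{V^T(I)-N^T(I,a)}{U(I,a)-L(I)}\right\rfloor\tag{3}$$
iterations, with $T'=\infty$ if the denominator is zero. A pruned action has probability zero. Its entry $V(I,a)$ and all entries in $D(I,a)$ are discarded, and any pruning inside the branch is cancelled. When the period ends, the branch is *reset*: each discarded entry is given the current value of the corresponding entry of $N$.

The monotonicity of the tolerances is not stated in [3], but (3) is unsafe without it. Suppose a player at $I$ either takes payoff $1$ or plays $a$ and then chooses at $J$ between payoffs $1$ and $0$. With $x_J^2=4$ we have $N^2(I,a)=0$, $V^2(I)=7/4$ and $T'=1$. If $x_J^3=0$, then $N^3(I,a)=3>11/4=V^3(I)$.

## 3 Valid Tables: A Simpler Analysis of Total RBP

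Our analysis uses only three properties of the table. We call $V$ *valid at time $T$* if, for all $I$ and $a$,
$$V(I,a)\ \ge\ G^T(I,a)+\sum_{J\in\mathrm{ch}(I,a)}V(J),\tag{V1}$$
$$\sum_a R(I,a)_+^2\ \le\ Tk_I^2,\tag{V2}$$
$$V(I_1)+V(I_2)=0.\tag{V3}$$

Lemma 1 in the appendix shows that CFR iterations preserve validity. It also shows that a valid table, however it was produced, bounds best-response values from above up to an error of $K\sqrt T$. To show that pruning is sound, it is therefore enough to check that a reset preserves validity. In a run with pruning, $V^T$ denotes the table with its discarded entries filled in from $N^T$.

**Theorem 1.** *In any run of CFR with Total RBP, a pruned action satisfies $N^t(I,a)\le V^t(I)$ throughout its pruning period, and $V^T$ is valid at every time $T$. Consequently $e(\bar\sigma^T)\le K/\sqrt T$, the standard bound for CFR without pruning.*

### 3.1 Suboptimal Actions Need Not Be Stored

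Define the *loss* of an action by $\ell^\sigma(I,a)=CBV^\sigma(I)-CBV^\sigma(I,a)\ge0$. Call the action *suboptimal* if its loss is positive against every Nash equilibrium strategy of the opponent. The proof of the main theorem rests on the number
$$\gamma_{I,a}=\min_\sigma\big(e(\sigma)+\ell^\sigma(I,a)\big),\tag{4}$$
where $\sigma$ ranges over all profiles.

**Theorem 2 (main theorem).** *If $a\in A(I)$ is suboptimal, then $\gamma_{I,a}>0$. After any $T\ge1$ iterations of CFR, with or without Total RBP,*
$$CBV^{\bar\sigma^T}(I,a)-\frac{V^T(I)}{T}\ \le\ -\gamma_{I,a}+\frac{2K}{\sqrt T}.$$
*In particular, the left side is at most $-\delta_{I,a}$ for all $T\ge T_{I,a}$, where $\delta_{I,a}=\gamma_{I,a}/2$ and $T_{I,a}=16K^2/\gamma_{I,a}^2$.*

For CFR without pruning, the last sentence gives Theorem 2 of [3], with explicit constants.

Nothing is lost in the size of the margin. Replacing $e$ by $\lambda e$ in (4) gives the same bound with error term $(1+\lambda)K/\sqrt T$. If the loss exceeds $m$ at every equilibrium, then $e$ is bounded away from zero on the compact set where the loss is at most $m$. The new minimum is therefore at least $m$ for large $\lambda$. So any $\delta_{I,a}$ below the least equilibrium loss is admissible, whereas the proof in [3] gives a quarter of that loss.

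To count resources we must say when tests are made, a choice that [3] leaves open while suggesting occasional tests. We use the following *periodic schedule*. After every $|H|$ iterations, end all pruning periods and test all actions. Spare one CBR action at each information set. Among the other actions with $T'\ge|H|$, prune the outermost ones for the next $|H|$ iterations.

Assume that some action is suboptimal, since otherwise no saving is claimed. Let $\gamma$ be the least $\gamma_{I,a}$ over suboptimal actions. Let $T_1$ be the first multiple of $|H|$ that is at least $\max\{16K^2/\gamma^2,\ 4\Delta|H|/\gamma\}$. The schedule does not need to know these constants. Let $\mathcal I_S$ consist of the information sets that lie in no branch of a suboptimal action.

**Corollary 1.** *Under the periodic schedule, after iteration $T_1$ every suboptimal action is always pruned or inside a pruned branch, so only $O(|\mathcal I_S||A|)$ table entries are stored. For any $C>0$ and $T\ge\max\{T_1,(T_1/C)^2\}$, every $J\notin\mathcal I_S$, with owner $i$, has $\pi_i^{\bar\sigma^T}(J)\le C/\sqrt T$.*

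The last inequality is the threshold at which [3] also discards the average strategy, which gives its space bound. As in that paper, we do not count the scratch space of a test, and we do not analyze how discarding averages affects later tests. Our theorems concern exact averages.

### 3.2 Suboptimal Actions Need Not Be Traversed

Let $S$ be the set of histories in which neither player takes a suboptimal action.

**Theorem 3.** *Consider $T$ iterations of CFR with Total RBP.*

1. *A suboptimal action that is kept pruned from iteration $T_1$ on, by retesting it whenever its full period (3) expires, needs only $O(\ln T)$ such retests.*
2. *Under the periodic schedule, $O(|S|T+|H|T_1)$ nodes are traversed, including all tests and resets, and the implied constant is absolute. For a fixed game this is within $O(|S|T+|H|\ln T)$.*

The first part is the count made in [3]. That count omits tests of other actions, whose best-response calculations may enter the same branch. The second part includes them.

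## 4 Conclusions

We gave a self-contained proof that Total RBP eventually prunes every action that is suboptimal against all equilibria. Adding exploitability to the action's loss reduces the theorem to the positivity of one minimum and the validity of CFR's table. Resets preserve validity, so the same proof applies while pruning takes place.

# Appendix

## A Lemma 1

Lemma 1 contains everything that the main theorem needs to know about CFR.

**Lemma 1.** *(a) The zero table is valid at time $0$, and a CFR iteration takes a table valid at time $T$ to one valid at time $T+1$.*

*(b) If $V$ is valid at time $T\ge1$, then $B^T(I)\le V(I)+K\sqrt T$ for every $I$, and $T\,e(\bar\sigma^T)\le K\sqrt T$.*

*Proof.* (a) The claim at time $0$ is immediate. An iteration with profile $\sigma$ adds $v^\sigma$ to $V$ and $g^\sigma$ to $G$. This preserves (V1) by (1), and (V3) because $u_1+u_2=0$.

For (V2), let $R$ be the regret vector at $I$, and let $r(a)=v^\sigma(I,a)-v^\sigma(I)$ be its increment, so that $\|r\|\le k_I$. We have $\sigma(I)\cdot r=0$, and $R_+$ is a multiple of $\sigma(I)$, possibly zero. Hence $R_+\cdot r=0$ and
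$$\|(R+r)_+\|^2\le\|R_++r\|^2=\|R_+\|^2+\|r\|^2\le(T+1)k_I^2.$$

(b) Let $K_I$ be the sum of $k_J$ over $I$ and the same player's information sets below it. We show $B^T(I)\le V(I)+K_I\sqrt T$ by induction from the leaves. For each $a$, equation (2), the induction hypothesis and (V1) give
$$B^T(I,a)\le V(I,a)+(K_I-k_I)\sqrt T.$$
By (V2), $V(I,a)\le V(I)+k_I\sqrt T$. Maximizing over $a$ completes the induction. Since $K_I\le K$, the first claim follows. For the second, add the inequalities at $I_1$ and $I_2$, and use (V3) and $K_{I_1}+K_{I_2}=K$. ∎

## B Lemma 2

Lemma 2 bounds how fast the tested value can grow. It is used only for Theorem 1.

**Lemma 2.** *For $t\ge1$, $N^{t+1}(I,a)\le N^t(I,a)+CBV^{\sigma^{t+1}}(I,a)$.*

*Proof.* Write $\beta=CBV^{\sigma^{t+1}}$. Take a $t$-near CBR attaining $N^t(I,a)$, and let $W$ be $t$ times its values. Working up from the leaves, we construct a strategy for the same player. Let $W'$ be $t+1$ times its values against $\bar\sigma^{t+1}$. We maintain $W'(J)\le W(J)+\beta(J)$.

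If this holds below $J$, then (1) and (2) give, for every $b\in A(J)$,
$$W'(J,b)\le W(J,b)+\beta(J,b)\le W(J,b)+\beta(J).\tag{5}$$
In particular $\min_bW'(J,b)\le W(J)+\beta(J)$. We can therefore mix the actions at $J$ so that
$$W'(J)=\min\{W(J)+\beta(J),\ \max_bW'(J,b)\}.$$
Whichever term is smaller, (5) implies $(W'(J,b)-W'(J))_+\le(W(J,b)-W(J))_+$. Since $x_J^t\le x_J^{t+1}$, the constructed strategy is a $(t+1)$-near CBR. The first inequality of (5) at $(I,a)$ now proves the lemma. ∎

## C Proof of Theorem 1

*Proof.* While $a$ is pruned at $I$, no reset changes $V(I)$. By Lemma 2, iteration $t+1$ decreases $V(I)-N(I,a)$ by at most
$$CBV^{\sigma^{t+1}}(I,a)-v^{\sigma^{t+1}}(I)\le\pi_{-i}^{\sigma^{t+1}}(I)\big(U(I,a)-L(I)\big)\le U(I,a)-L(I).$$
By (3), the test therefore holds throughout the period.

Next, resetting a branch that passes the test at time $T$ preserves validity:

- Let $(J,b)$ be $(I,a)$ or an action in its branch. Applying (1) to a near CBR attaining $N^T(J,b)$ gives $N^T(J,b)\ge G^T(J,b)+\sum_{J'\in\mathrm{ch}(J,b)}N^T(J')$. This is (V1).
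- Let $J\in D(I,a)$, and let $v$ be the values of a near CBR attaining $N^T(J)$. Then $N^T(J,b)-N^T(J)\le Tv(J,b)-Tv(J)$ for all $b$. This gives (V2) at $J$.
- At $I$, the test makes $R(I,a)\le0$, so the sum in (V2) does not increase.

No other condition involves a changed entry.

Now imagine that each pruned branch is kept in the table, reset when it is pruned, and reset again after every iteration of its period. Each pruned action then has nonpositive regret, so regret matching gives it probability zero. Play inside its branch therefore affects neither the average strategy nor any entry that Total RBP retains. Thus the imagined run produces exactly the tables $V^T$. It consists of CFR iterations and resets, both of which preserve validity. Lemma 1(b) gives the exploitability bound. ∎

## D Proof of Theorem 2

*Proof.* By (2), the function $\sigma\mapsto e(\sigma)+\ell^\sigma(I,a)$ is continuous on the compact set of profiles. Both terms are nonnegative. If the first is zero, then $\sigma$ is a Nash equilibrium, so the second is positive. Hence $\gamma_{I,a}>0$.

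The table $V^T$ is valid, by Lemma 1(a) without pruning and by Theorem 1 with it. Evaluating the function at $\bar\sigma^T$ and applying Lemma 1(b),
$$\gamma_{I,a}T\ \le\ T\,e(\bar\sigma^T)+B^T(I)-B^T(I,a)\ \le\ 2K\sqrt T+V^T(I)-B^T(I,a).$$
Divide by $T$ and rearrange. ∎

## E Proof of Corollary 1

*Proof.* Let $a\in A(I)$ be suboptimal and let $T\ge T_1$. Theorem 2 and $N^T\le B^T$ give $V^T(I)-N^T(I,a)\ge\gamma T/2$. The test therefore succeeds, with
$$T'\ \ge\ \left\lfloor\frac{\gamma T}{2\Delta}\right\rfloor\ \ge\ \frac{\gamma T}{4\Delta}\ \ge\ |H|.\tag{6}$$
By (4) and Theorem 1, $\ell^{\bar\sigma^T}(I,a)\ge\gamma-K/\sqrt T>0$, so $a$ is not the spared action. Hence it is pruned or lies inside a pruned branch, and entries are stored only for $\mathcal I_S$.

If $J\notin\mathcal I_S$, then $\pi_i^{\sigma^t}(J)=0$ for all $t>T_1$. So $\pi_i^{\bar\sigma^T}(J)\le T_1/T$, which is at most $C/\sqrt T$ when $T\ge(T_1/C)^2$. ∎

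## F Proof of Theorem 3

*Proof.* By (6), successive retest times grow by a factor of at least $1+\gamma/(4\Delta)$. This proves the first part.

For the second part, an iteration need only traverse histories that contain no pruned action, because the other histories contribute zero to every retained entry. By Corollary 1, after iteration $T_1$ the traversed histories all lie in $S$. The iterations thus cost $O(|H|T_1+|S|T)$.

A retained information set that these traversals miss has zero counterfactual values. Its entries and its strategy are therefore constant until the next round of tests. At that round, one top-down pass brings all such average strategies up to date. One further traversal computes $G^T$ from $\bar\sigma^T$, and $G^T$ determines every value needed for the tests and resets. Each round costs $O(|H|)$ nodes and there are at most $T/|H|$ rounds, so together they add $O(T)$. ∎
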